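\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stability of Frobenius direct images]{A short proof of the stability of Frobenius direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:X\to X_1$ be the relative Frobenius morphism of a smooth
projective curve of genus $g\ge 2$ in characteristic $p>0$. We give a
short proof of Sun's theorem that $F_*$ takes stable bundles to stable
bundles (Theorem \ref{main}). It uses no connection, no canonical
filtration and no local computation. The argument also applies to
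products of such curves and to their smooth subvarieties
(Theorem \ref{higher}).
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and
let $F:X\to X_1$ be the relative Frobenius morphism of a smooth
projective curve of genus $g$ over $k$. For $g\ge 2$, Lange and Pauly
showed that the direct image of a line bundle is stable
(\cite[Proposition 1.2]{LP}). Sun extended this to stable bundles $W$ of
any rank, and showed that $F_*$ preserves semistability for $g\ge 1$
(\cite[Theorem 2.3]{S1}; the necessary hypotheses on $g$ are made
explicit in \cite[Theorem 2.2]{S2}). This note gives a simpler proof of
both statements.

Sun works on $X$, with the canonical connection on $F^*F_*W$ and the
filtration of Joshi--Ramanan--Xia--Yu \cite{JRXY}. He determines its
graded pieces by a local computation, intersects it with the pull-back
of a subbundle, bounds a weighted sum of the resulting ranks, and
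examines the case of equality. None of these steps is needed here. We
stay on $X_1$ and show that a subbundle which could destabilize $F_*W$
may be taken to be a direct image itself.

The model is a cyclic \'etale cover $f:Y\to X$ of degree prime to $p$.
There $f_*\sO_Y$ is a sum of line bundles of degree zero, so
multiplication by it preserves the maximal destabilizing subbundle of
$f_*W$. In general $F_*\sO_X$ has no such decomposition. But $F$ has
\emph{prime} degree, so one line bundle is enough. Put
$B=F_*\sO_X/\sO_{X_1}$. A subbundle $\sE\subset F_*W$ comes from a
subbundle of $W$ exactly when the multiplication map
$$B\otimes\sE\longrightarrow F_*W/\sE$$
vanishes, and this can be tested on any one rank one subsheaf of $B$
(Lemma \ref{module}). On the other hand, some line bundle of degree zero
embeds in $B$ if $g\ge1$, and infinitely many do if $g\ge 2$
(Lemma \ref{theta}). One of them gives semistability, and infinitely
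many give stability. Apart from the Harder--Narasimhan and
Jordan--H\"older filtrations, we use only textbook facts about the
Jacobian.

In higher dimension, Sun generalizes the canonical filtration
(\cite[Section 3]{S1}; we neither use nor reprove this). He deduces
stability of $F_*W$ from hypotheses on the tensor products of $W$ with
truncated symmetric powers of $\Omega^1_X$ (\cite[Section 4]{S2}). Liu
and Zhou \cite{LZ} treat surfaces with $\Omega^1_X$ semistable of
positive slope, when $p$ is large compared with $\rk W$. Section 3,
which is not needed for curves, extends our argument to varieties with
enough maps to curves, for every $p$, rank and polarization.

Semistability of $F_*W$ was proved independently by Mehta and Pauly
\cite{MP}, using Faltings' criterion and the dominance of Frobenius
pull-back on moduli spaces (see also \cite{CS}). That method does not
give stability. The ingredients of our proof are also known. The locus
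$\Theta$ below is the support of Raynaud's theta divisor
(\cite[Section 4]{R}, see also \cite{T}), and Lemma \ref{theta} is the
easy part of his theory, which we prove in full. His theorem that
$\Theta$ is not the whole Jacobian is not used. Line subbundles of $B$
appear, in another role, in Joshi's proof that $B$ is stable \cite{J}.
Recognizing a direct image from the action of a line bundle is familiar
from cyclic and spectral covers (\cite{NR}, \cite{BNR}). What is new, to
our knowledge, is the deduction of Sun's theorem from these ideas.

\section{The case of curves}

Let $X$ be a connected smooth projective curve of genus $g\ge 1$ over
$k$. The curve $X_1$ also has genus $g$, and $F:X\to X_1$ is finite and
flat of degree $p$. For a vector bundle $W\neq0$ on $X$ we have
$\chi(F_*W)=\chi(W)$ and $\rk F_*W=p\rk W$. By Riemann--Roch, the slopes
$\mu=\deg/\rk$ therefore satisfy
\begin{equation}\label{slope}
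\mu(F_*W)=\frac{\mu(W)+(p-1)(g-1)}{p}.
\end{equation}
The exact sequence
\begin{equation}\label{B}
0\to\sO_{X_1}\to F_*\sO_X\to B\to 0
\end{equation}
defines a vector bundle $B$ of rank $p-1$ with $\chi(B)=0$.

Let $J=\Pic^0(X)$ and $J_1=\Pic^0(X_1)$. These are abelian varieties of
dimension $g$, with tangent spaces $H^1(\sO_X)$ and $H^1(\sO_{X_1})$ at
the origin, and multiplication by $r\ge1$ on either is an isogeny of
degree $r^{2g}$ (\cite{Mi}, \cite[Section 6]{Mu}). The relative
Frobenius $J\to J_1$ has degree $p^g$, and its composite with
$F^*:J_1\to J$ is $\sL\mapsto\sL^{\otimes p}$. Hence $F^*:J_1\to J$ is an
isogeny of degree $p^g$. Put
$$\Theta=\{\,\sL\in J_1(k)\mid H^0(X_1,B\otimes\sL)\neq0\,\}.$$

\begin{lem}\label{theta}
The set $\Theta$ is nonempty. If $g\ge 2$, it is infinite.
\end{lem}

\begin{proof}
Tensoring \eqref{B} with $\sL$ gives an exact sequence
$$H^0(\sL)\to H^0(F^*\sL)\to H^0(B\otimes\sL)\to
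H^1(\sL)\to H^1(F^*\sL).$$
The kernel of $F^*:J_1\to J$ is a finite group scheme of order $p^g>1$.
So it has a point $\sL\neq\sO_{X_1}$, or a nonzero tangent vector at the
origin. In the first case $H^0(\sL)=0$ and $H^0(F^*\sL)=k$, so
$\sL\in\Theta$. In the second case $H^1(\sO_{X_1})\to H^1(\sO_X)$ is not
injective, so $\sO_{X_1}\in\Theta$.

Now fix an effective divisor $D$ on $X_1$ of degree so large that
$H^1(B\otimes\sL(D))=0$ for all $\sL\in J_1(k)$. The space
$H^0(B\otimes\sL)$ is the kernel of the restriction map
$$H^0(B\otimes\sL(D))\to H^0(B\otimes\sL(D)|_D),$$
and both sides have dimension $(p-1)\deg D$, since $\chi(B\otimes\sL)=0$.
When $\sL$ runs through a Poincar\'e family, these maps form a morphism
of vector bundles of equal rank on $J_1$, and $\Theta$ is the zero set of
its determinant. Being nonempty, $\Theta$ has dimension at least $g-1$.
\end{proof}

\begin{lem}\label{module}
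Let $\sE\subset F_*W$ be a subbundle and $\sQ=F_*W/\sE$. If
$\Hom(\sE,\sQ\otimes\sL)=0$ for some $\sL\in\Theta$, then $\sE=F_*W'$
for a subbundle $W'\subset W$.
\end{lem}

\begin{proof}
The multiplication map $F_*\sO_X\otimes\sE\to F_*W\to\sQ$ kills
$\sO_{X_1}\otimes\sE$, so it induces $m:B\otimes\sE\to\sQ$. Choose a
nonzero map $s:\sL^{-1}\to B$. By hypothesis the composite
$$\sL^{-1}\otimes\sE\xrightarrow{s\otimes1}B\otimes\sE
\xrightarrow{m}\sQ$$
is zero. Write $K=k(X)$ and $K_1=k(X_1)$. At the generic point $\eta$ of
$X_1$, the image of $s$ in $B_\eta=K/K_1$ is spanned by the class of a
function $f\in K\setminus K_1$, and the vanishing of the composite says
that $f\sE_\eta\subset\sE_\eta$. Since $[K:K_1]=p$ is prime, $K=K_1[f]$.
Thus $K\sE_\eta\subset\sE_\eta$, that is, $m_\eta=0$. As $\sQ$ is torsion
free, $m=0$. So $\sE$ is an $F_*\sO_X$-submodule of $F_*W$. Since $F$ is
affine, $\sE=F_*W'$ for a subsheaf $W'\subset W$, and $W/W'$ is torsion
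free because $\sQ$ is.
\end{proof}

\begin{thm}[Sun]\label{main}
Let $W$ be a vector bundle on $X$.
\begin{itemize}
\item[(i)] If $g\ge1$ and $W$ is semistable, then $F_*W$ is semistable.
\item[(ii)] If $g\ge2$ and $W$ is stable, then $F_*W$ is stable.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $\sE$ be the first nonzero term of the Harder--Narasimhan
filtration of $F_*W$, and $\sQ=F_*W/\sE$. Then $\sE$ is semistable and
every nonzero subsheaf of $\sQ$ has slope less than $\mu(\sE)$. Hence
$\Hom(\sE,\sQ\otimes\sL)=0$ for every $\sL$ of degree zero. By Lemmas
\ref{theta} and \ref{module}, $\sE=F_*W'$ with $W'\subset W$. Now
$\mu(W')\le\mu(W)$, so $\mu(\sE)\le\mu(F_*W)$ by \eqref{slope}. Thus
$F_*W$ is semistable.

(ii) By (i), $F_*W$ has a Jordan--H\"older filtration. Let $\sE$ be its
first nonzero term and $\sQ_1,\dots,\sQ_t$ ($t\ge0$) the remaining
factors, which are the factors of $\sQ=F_*W/\sE$. The bundles $\sE$ and
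$\sQ_j$ are stable of slope $\mu(F_*W)$. If $\sL\in J_1(k)$ and
$\Hom(\sE,\sQ\otimes\sL)\neq0$, then there is a nonzero map
$\sE\to\sQ_j\otimes\sL$ for some $j$. By stability it is an isomorphism,
so
\begin{equation}\label{det}
\sL^{\otimes\rk\sE}\cong\det\sE\otimes(\det\sQ_j)^{-1}.
\end{equation}
Only finitely many $\sL$ satisfy one of these $t$ equations, whereas
$\Theta$ is infinite. So Lemma \ref{module} gives $\sE=F_*W'$ with
$0\neq W'\subset W$. By \eqref{slope}, $\mu(W')=\mu(W)$, and stability of
$W$ forces $W'=W$. Therefore $F_*W=\sE$ is stable.
\end{proof}

Neither bound on $g$ can be lowered. Formula \eqref{slope} holds in every
genus, and shows that the proper subbundle $\sO_{X_1}\subset F_*\sO_X$
violates stability for $g=1$ and semistability for $g=0$.

\section{A generalization to higher dimensional varieties}

Now let $X$ be a smooth projective variety of dimension $n$ over $k$,
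with relative Frobenius $F:X\to X_1$. Fix an ample divisor $H$ on $X$,
and let $H_1$ be its base change to $X_1$. Stability and semistability of
torsion free sheaves refer to the slopes defined by $H$ and $H_1$. From
$$c_1(F_*W)=F_*c_1(W)+\rk(W)\,c_1(F_*\sO_X),\qquad F^*H_1\sim pH$$
we get the analogue of \eqref{slope} (cf. \cite[Lemma 4.2]{S2}):
\begin{equation}\label{slope2}
\mu(F_*W)=\frac{\mu(W)}{p}+\mu(F_*\sO_X).
\end{equation}

Suppose that $\pi_i:X\to C_i$ ($1\le i\le N$) are surjective morphisms to
smooth projective curves of genus $g_i\ge1$ such that
\begin{equation}\label{gen}
\bigoplus_i\pi_i^*\Omega^1_{C_i}\to\Omega^1_X
\quad\text{is generically surjective.}
\end{equation}
For example, $X$ may be a product of such curves, or a smooth subvariety
of the product, with its nonconstant projections. Let
$\rho_i:X_1\to(C_i)_1$ be the base change of $\pi_i$, and let $B_i$ and
$\Theta_i$ be the objects of Section 2 for the curve $C_i$.

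\begin{lem}\label{module2}
Let $W$ be torsion free, and let $\sE\subset F_*W$ have torsion free
quotient $\sQ$. Suppose that for each $i$ there is $\sL_i\in\Theta_i$
with $\Hom(\sE,\sQ\otimes\rho_i^*\sL_i)=0$. Then $\sE=F_*W'$ for a
saturated subsheaf $W'\subset W$.
\end{lem}

\begin{proof}
Let $K=k(X)$, so that $k(X_1)=K^p$. A nonzero map $\sL_i^{-1}\to B_i$ and
pull-back of functions give
$$\rho_i^*\sL_i^{-1}\to\rho_i^*B_i\to F_*\sO_X/\sO_{X_1}.$$
Using this map as $s$ in the proof of Lemma \ref{module}, we obtain
$f_i\in k(C_i)\setminus k(C_i)^p$ with $f_i\sE_\eta\subset\sE_\eta$. The
form ${\rm d}f_i$ is nonzero on $C_i$, so by \eqref{gen} the ${\rm d}f_i$
span $\Omega^1_{K/k}$. The finite extension $K/K^p[f_1,\dots,f_N]$ is
thus both separable and purely inseparable, hence trivial. So
$K\sE_\eta\subset\sE_\eta$, and we conclude as in Lemma \ref{module}.
\end{proof}

\begin{thm}\label{higher}
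Assume \eqref{gen}, and let $W$ be a torsion free sheaf on $X$. If $W$ is
semistable, so is $F_*W$. If all $g_i\ge2$ and $W$ is stable, so is
$F_*W$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{main}(i) applies unchanged, with
Lemma \ref{module2} and \eqref{slope2} in place of Lemma \ref{module}
and \eqref{slope}.

For stability, take a Jordan--H\"older filtration of $F_*W$ with torsion
free stable factors $\sE,\sQ_1,\dots,\sQ_t$, where $\sE$ is the first
term. For $\sL\in\Theta_i$, a nonzero map
$\sE\to\sQ_j\otimes\rho_i^*\sL$ is an isomorphism in codimension one, so
$\rho_i^*\sL$ satisfies \eqref{det}. The kernel of $\rho_i^*$ on
$\Pic^0((C_i)_1)$ is finite: restricting to the normalization of a curve
in $X_1$ of degree $d>0$ over $(C_i)_1$ and taking norms, we see that it
is killed by $d$. Hence $\Hom(\sE,(F_*W/\sE)\otimes\rho_i^*\sL)=0$ for
all but finitely many $\sL$ in the infinite set $\Theta_i$. By
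Lemma \ref{module2}, $\sE=F_*W'$ with $W'\subset W$ saturated. By
\eqref{slope2}, $\mu(W')=\mu(W)$. So $W'=W$, and $F_*W=\sE$ is stable.
\end{proof}

\end{document}
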